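\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\let\ge\geqslant
\let\le\leqslant
\let\eps\varepsilon
\let\ol\overline
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[An Ax--Schanuel theorem for Mahler functions]{An Ax--Schanuel theorem for Mahler functions\\ via boundary behaviour}
\author{Claude}
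\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(z)$ be the degree two Mahler function of Dilcher and Stolarsky. Brent, Coons and Zudilin showed that $F(z)$, $F(z^4)$, $F'(z)$, and $F'(z^4)$ are algebraically independent over $\CC(z)$. We prove an Ax--Schanuel inequality for $F(z)$, $F(z^2)$, $F(z^4)$ and all their derivatives at any number of nonconstant holomorphic arguments $x_1,\dots,x_n$. The bound is optimal, and it holds unless two of the arguments satisfy one of countably many relations $x_j=cx_i^\lambda$. The proof applies to a class of Mahler systems that also contains the series $\sum_sz^{2^s}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A power series $f(z)\in\CC[[z]]$ is called a \emph{Mahler function} if, for some integer $q\ge2$, the series $f(z),f(z^q),f(z^{q^2}),\dots$ span a finite-dimensional vector space over $\CC(z)$. Generating functions of automatic sequences are the standard examples.

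Much is now known about such functions at a single argument. Dreyfus, Hardouin and Roques \cite{DHR} gave Galois-theoretic criteria for the algebraic independence of their derivatives, and Adamczewski, Dreyfus and Hardouin \cite{ADH} proved that every irrational Mahler function is hypertranscendental. Values at several algebraic points are the subject of the work of Adamczewski and Faverjon \cite{AF1,AF2}. For several \emph{arbitrary} holomorphic arguments, the model is the theorem of Ax \cite{Ax} on the exponential function, and its analogue for the $j$-function due to Pila and Tsimerman \cite{PT}. Their proofs use differential equations and o-minimality, neither of which is available here. For B\"ottcher coordinates, which satisfy nonlinear Mahler equations, Saleh \cite{Sa} has conjectured an inequality of this type and proved cases of it for algebraic arguments.

In this paper, we prove such an inequality for the function
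$$
F(z)=1+z+z^2+z^5+z^6+z^8+\cdots
$$
of Dilcher and Stolarsky \cite{DS}, which is determined by $F(0)=1$ and
\begin{equation}
\label{Fdef}
F(z)=(1+z+z^2)F(z^4)-z^4F(z^{16}).
\end{equation}
Bundschuh and V\"a\"an\"anen \cite{BV} showed that $F(z)$, $F(z^2)$, and $F(z^4)$ are algebraically independent over $\CC(z)$. Brent, Coons and Zudilin \cite[Theorem~1]{BCZ} did the same for $F(z)$, $F(z^4)$, $F'(z)$, and $F'(z^4)$, by studying radial asymptotics at roots of unity. For related series, see Duverney and Shiokawa \cite{DuS}.

Write $\DD$ for the open unit disc, and $\rank(x_1,\dots,x_n)$ for the generic rank of the Jacobian matrix. In a relation $x_j=cx_i^\lambda$, any branch of the power is allowed. We can now state the main result.

\begin{theorem}
\label{funcs}
There is a countable set $\cX$ of pairs $(c,\lambda)$, with $|c|=1$ and $\lambda$ a positive rational or Liouville number, that has the following property. Let $x_1,\dots,x_n$ be nonconstant holomorphic maps from a connected complex manifold to $\DD$, no two of which satisfy $x_j=cx_i^\lambda$ with $(c,\lambda)\in\cX$. Then, for every $m\ge0$,
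\begin{multline*}
\trdeg_\CC\CC\bigl(x_i,\,F^{(a)}(x_i),\,F^{(a)}(x_i^2),\,F^{(a)}(x_i^4):1\le i\le n,\ 0\le a\le m\bigr)\\
\ge3n(m+1)+\rank(x_1,\dots,x_n).
\end{multline*}
\end{theorem}

\noindent
Equality holds when $(x_1,\dots,x_n)$ parametrises an open part of an algebraic variety. Infinitely many exceptional pairs are necessary, but we do not determine $\cX$ exactly; see Section~\ref{s6}.

The case $n=1$ already contains the theorem of Brent, Coons and Zudilin, together with its extension to all derivatives, which they expected. That case follows from \cite{BV} and \cite{DHR}, and we use it as an input. Our contribution is the passage to any number of arguments, which may themselves be built from $F$. For example, let $x_1=z$ and $x_{i+1}=F(x_i)-1$ near $z=0$. Since $x_i=z+(i-1)z^2+\cdots$, Theorem~\ref{funcs} applies, and shows that \emph{all compositional iterates of $F(z)-1$, together with all their derivatives, are algebraically independent over $\CC(z)$}.

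For numbers, we obtain a Schanuel-type statement outside a countable set.

\begin{theorem}
\label{numbers}
There is a countable set $\mathcal E\subset\DD$ such that, whenever $\alpha_1,\dots,\alpha_n\in\DD\setminus\mathcal E$ and $\alpha_j\ne c\alpha_i^\lambda$ for all $i\ne j$ and $(c,\lambda)\in\cX$, we have, for every $m\ge0$,
$$
\trdeg_{\mathbb Q}\mathbb Q\bigl(\alpha_i,F^{(a)}(\alpha_i),F^{(a)}(\alpha_i^2),F^{(a)}(\alpha_i^4):i\le n,\ a\le m\bigr)\ge3n(m+1)+1.
$$
\end{theorem}

Both theorems come from a result on Mahler systems. Here $|\cdot|$ denotes the operator norm.

\begin{theorem}
\label{general}
Let $\cG\subseteq SL_d(\CC)$ be a connected algebraic group of dimension $g\ge1$. Let $Y\colon\DD\setminus\{0\}\to\cG$ be holomorphic, and meromorphic at $0$, and suppose that $Y(z)=A(z)Y(z^q)$, where $q\ge2$ and $A$ has entries in $\CC[z,z^{-1}]$. Assume that
\begin{enumerate}
\item[(A)] for every $m$, the entries of $Y,Y',\dots,Y^{(m)}$ generate a field of transcendence degree $g(m+1)$ over $\CC(z)$\textup;
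\item[(B)] $\sum_{w^q=z}|A(w)|\,|A(w)^{-1}|<q^2$ whenever $|z|=1$.
\end{enumerate}
Then there is a countable set $\cX$, of the kind described in Theorem~\textup{\ref{funcs}}, such that
\begin{equation}
\label{AS}
\trdeg_\CC\CC\bigl(x_i,Y^{(a)}(x_i):i\le n,\ a\le m\bigr)\ge gn(m+1)+\rank(x_1,\dots,x_n)
\end{equation}
for all $m$ and all $x_1,\dots,x_n$ as in that theorem.
\end{theorem}

As in \cite{BCZ}, we test a supposed relation near the unit circle. However, we cannot steer $n$ unknown arguments along radii. Instead, we follow Brownian motion on a curve that carries the relation, in the spirit of the probabilistic approach to Nevanlinna theory \cite{Ca}. The functional equation then yields many deformations of the relation, which take the place of the point counting in \cite{PT}. We record them as bounded derivations of Robinson's asymptotic field \cite{Lu}; for the link between such derivations and topological independence, see Temkin \cite{Te}.

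The paper is arranged as follows. In Section~\ref{s2} we study a random product of the matrices $A$. In Section~\ref{s3} we deduce the three theorems from a statement about curves, Theorem~\ref{curve}. That statement is proved in Sections~\ref{s4} and~\ref{s5}. In Section~\ref{s6} we give a second example and describe what remains open.

\section{A product of matrices and its asymptotics}
\label{s2}

From now on, $Y$ is as in Theorem~\ref{general} and $\fg$ is the Lie algebra of $\cG$. The group $\cG_m:=\cG(\CC[\sigma]/(\sigma^{m+1}))$ is connected of dimension $g(m+1)$. Condition (A) says that the class $Y_z$ of $Y(ze^\sigma)$ is a generic point of $\cG_m$ over $\CC(z)$. We put $A_s(z):=A(z)A(z^q)\cdots A(z^{q^{s-1}})$. For a polynomial $P$, we write $\mathrm H(P)$ for the largest modulus of a coefficient.

Given $z_0$ with $|z_0|=1$, choose a \emph{backward orbit} $z_0,z_1,\dots$ at random, each $z_s$ being uniformly distributed among the $q$th roots of $z_{s-1}$. Define
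$$
U_s(\sigma):=A_s(z_se^{\sigma/q^s})
\qquad\text{and}\qquad
\Gamma_s:=U_s^{-1}U_s'.
$$
Our aim is Proposition~\ref{frostman}: the jets of $\lim\Gamma_s$ avoid every hypersurface, even when the backward orbit is chosen with slightly less than full entropy.

\begin{lemma}
\label{converge}
There are $\varrho>0$ and $\kappa<1$ such that the expectation of $\sup_{|\sigma|\le\varrho}|\Gamma_{s+1}-\Gamma_s|$ is $O(\kappa^s)$, uniformly in $z_0$.
\end{lemma}

\begin{proof}
Let $N(z):=\sup_{|\sigma|\le\varrho}|A(ze^\sigma)|\,|A(ze^\sigma)^{-1}|$. By (B), for small $\varrho$ the expectation of $N(z_j)/q$, given $z_{j-1}$, is at most some $\kappa<1$. Since $U_{s+1}=A(z_{s+1}e^{\sigma/q^{s+1}})U_s$, the difference $\Gamma_{s+1}-\Gamma_s$ is $q^{-s}$ times the conjugate by $U_s$ of a bounded matrix. It is therefore $O\bigl(\prod_{j=1}^s(N(z_j)/q)\bigr)$.
\end{proof}

Thus $\Gamma_s$ converges almost surely to a function $\Gamma_\infty$, holomorphic for $|\sigma|<\varrho$. Fix $M\ge1$, and let $\gamma_s$ be the class of $\Gamma_s$ in $J:=\fg[\sigma]/(\sigma^M)$, for $s\le\infty$. Multiplying every $z_s$ by $e^{\ii\vartheta/q^s}$ replaces $\Gamma_s(\sigma)$ with $\Gamma_s(\sigma+\ii\vartheta)$. In particular, the law of $\gamma_\infty$ is weakly continuous in $z_0$.

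The group $\cG_M$ acts on $J$ by the affine maps $\Gamma\cdot h:=h^{-1}\Gamma h+h^{-1}h'$. The action is transitive, because $h'=h\Gamma$ can always be solved. Put
$$
(S\Gamma)(\sigma):=q^{-1}\Gamma(\sigma/q)
\qquad\text{and}\qquad
\psi_z(\Gamma):=(S\Gamma)\cdot A(ze^{\sigma/q}).
$$
If $\tilde\gamma_r$ refers to the backward orbit $z_s,z_{s+1},\dots$, then the definition of $U_s$ and the functional equation give
\begin{equation}
\label{psi}
\gamma_{s+r}=\psi_{z_1}\circ\dots\circ\psi_{z_s}(\tilde\gamma_r)
\qquad\text{and}\qquad
\psi_z(\Gamma)\cdot Y_{z^q}=S(\Gamma\cdot Y_z).
\end{equation}

\begin{lemma}
\label{dense}
For every $z_0$, the support of the law of $\gamma_\infty$ is Zariski dense in $J$.
\end{lemma}

\begin{proof}
Fix $D$, and let $I_z$ be the space of polynomials of degree at most $D$ that vanish on the support when $z_0=z$. By \eqref{psi}, we have $I_{z^q}\circ\psi_z\subseteq I_z$. Hence it suffices to show that $I_z=0$ for all but finitely many $z$.

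For small $\vartheta$, the space $I_{ze^{\ii\vartheta}}$ consists of the polynomials that vanish on the jets at $\sigma=\ii\vartheta$ of all functions in the support of the law of $\Gamma_\infty$. These are linear conditions, holomorphic in $\sigma$. So, outside a finite set, $I_z$ agrees with a holomorphic map $\mathcal I$ from an annulus around the unit circle to a Grassmannian. Comparing dimensions gives $\mathcal I(z^q)=\mathcal I(z)\circ\psi_z^{-1}$, and this equation continues $\mathcal I$ to $\CC^\times$.

We claim that $\mathcal I$ is rational. Choose a holomorphic Pl\"ucker vector $p(z)$ without zeros on $\CC^\times$. Then $p(z^q)=f(z)\Pi(z)p(z)$, where the scalar $f$ has no zeros and the matrix $\Pi$ is invertible over $\CC[z,z^{-1}]$. The mean $\mu(r)$ of $\log|p|$ on $|z|=e^r$ thus satisfies $\mu(qr)\le\mu(r)+O(1+|r|)$, whence $\mu(r)\le O(1+|r|)$. By Jensen's formula, a linear form in $p$ has finitely many zeros or vanishes identically. The claim follows from Picard's theorem.

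Now let $\tilde{\mathcal I}(z)$ consist of the polynomials $\Gamma\mapsto P(\Gamma\cdot Y_z^{-1})$ with $P\in\mathcal I(z)$. This map to the Grassmannian is meromorphic, hence holomorphic, at $z=0$. By \eqref{psi} it satisfies $\tilde{\mathcal I}(z^q)\circ S=\tilde{\mathcal I}(z)$, and comparing multiplicities at $0$ shows that it is constant. So the translate of the fixed space $\tilde{\mathcal I}$ by $h\in\cG_M$ equals $\mathcal I(z)$ when $h=Y_z$. This is an algebraic condition on $h$ over $\CC(z)$, so by (A) it holds for every $h$. Therefore $\mathcal I$ is constant and invariant under $\cG_M$. Its members have a common zero, so by transitivity they vanish identically.
\end{proof}

The next estimate is of a kind familiar for self-similar measures; compare \cite{KLW}.

\begin{lemma}
\label{holder}
For every $D$ there is $\alpha>0$ such that $\PP(|P(\gamma_\infty)|\le\delta)=O(\delta^\alpha)$, uniformly in $z_0$ and in $P$ of degree at most $D$ with $\mathrm H(P)=1$.
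\end{lemma}

\begin{proof}
Let $\phi(\delta)$ be the supremum of these probabilities. By \eqref{psi}, there is $K>1$ such that the conditional probability of $|P(\gamma_\infty)|\le\delta$, given $z_s$, is at most $\phi(K^s\delta)$. By Lemma~\ref{dense} and compactness, there are $p,\delta_0>0$ such that, for all $z_0$ and $P$, with probability at least $3p$ we have $|P|>\delta_0$ on the closed ball of radius $2\delta_0$ about $\gamma_\infty$.

Fix $\theta\in(\kappa,1)$. The event $E_s$ that $|\gamma_s-\gamma_{s-1}|>\theta^s$ has probability at most $p_s:=C(\kappa/\theta)^s$. Choose $r\ge1$ with $\sum_{s>r}\theta^s\le\delta_0$ and $\sum_{s>r}p_s\le p$. Let $E$ be the event that $|P|\le\delta_0$ somewhere within distance $\delta_0$ of $\gamma_r$; then $\PP(E)\le1-2p$. If $|P(\gamma_\infty)|\le\delta\le\delta_0$, then $E$ or some $E_s$ with $s>r$ occurs. Hence
$$
\phi(\delta)\le(1-2p)\phi(K^r\delta)+\sum_{s>r}p_s\phi(K^s\delta).
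$$
For small $\alpha>0$ we have $(1-2p)K^{\alpha r}+\sum_{s>r}p_sK^{\alpha s}\le1$. Induction on $j$ now gives $\phi(\delta)\le(\delta/\delta_0)^\alpha$ for $\delta\ge K^{-j}\delta_0$.
\end{proof}

\begin{proposition}
\label{frostman}
There is $c=c(M)>0$, with $e^c\kappa<1$, that has the following property. If a law $\PP'$ on the backward orbits of $z_0$ satisfies
\begin{equation}
\label{entropy}
\PP'(z_s=z)\le e^{cs}q^{-s}\qquad\text{for all $s$ and $z$},
\end{equation}
then $\PP'(P(\gamma_\infty)=0)=0$ for every nonzero polynomial $P$ on $J$, of any degree.
\end{proposition}

\begin{proof}
Fix $\theta\in(\kappa,1)$ and require $e^c\kappa<\theta$. By Lemma~\ref{converge} and \eqref{entropy}, we have $\gamma_\infty-\gamma_s=O(\theta^s)$ almost surely for $\PP'$. Let $K$ bound the inverses of the linear parts of the $\psi_z$, and fix $D\ge2$ with $K\theta^D\le1/4$.

Suppose that $P$ is a counterexample of least degree. Then, with positive probability, $P$ vanishes at $\gamma_\infty$ while its gradient does not. Let $P_s$ be the Taylor polynomial of order $D$ at $0$ of $P\circ\psi_{z_1}\circ\dots\circ\psi_{z_s}$. On the event just described, $\mathrm H(P_s)\gg K^{-s}$ for large $s$, whereas
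$$
P_s(\tilde\gamma_{(D-1)s})=P(\gamma_{Ds})+O(|\gamma_{Ds}-\gamma_s|^{D+1})=O(\theta^{Ds}).
$$
Thus the event $E_s$ that $|P_s(\tilde\gamma_{(D-1)s})|<2^{-s}\mathrm H(P_s)$ occurs for all large $s$.

We estimate $E_s$ under the uniform law. By Lemma~\ref{converge}, outside an event of exponentially small probability we have $|\tilde\gamma_\infty|\le\theta^{-s/(2D)}$ and $|\tilde\gamma_\infty-\tilde\gamma_{(D-1)s}|\le\theta^s$. Then $E_s$ implies $|P_s(\tilde\gamma_\infty)|\ll(2^{-s}+\theta^{s/2})\mathrm H(P_s)$. Lemma~\ref{holder}, applied given $z_s$, yields $\PP(E_s)=O(e^{-\alpha's})$, with $\alpha'>0$ independent of $P$. As $E_s$ depends only on $z_{Ds}$, we get $\PP'(E_s)=O(e^{(cD-\alpha')s})$. For $c<\alpha'/D$ this contradicts the Borel--Cantelli lemma.
\end{proof}

\section{Algebraic independence at several arguments}
\label{s3}

In this section, we reduce Theorems~\ref{funcs}--\ref{general} to a statement about curves. We call $x_1,\dots,x_n$ \emph{unrelated} if they are nonconstant and satisfy no identity $|x_j|=|x_i|^\lambda$ with $i\ne j$ and $\lambda$ rational or Liouville.

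Put $\delta_i:=z_i\,\partial/\partial z_i$. Let $R_m$ be the algebra of functions on $(\DD\setminus\{0\})^n$ generated by the $z_i^{\pm1}$ and the entries of $\delta_i^aY(z_i)$ for $a\le m$, and let $R:=\bigcup_mR_m$. For a subfield $K\subseteq\CC$, let $R^K$ be the $K$-algebra with the same generators as $R$. By (A), $R_m$ is the coordinate ring of the smooth variety $(\CC^\times\times\cG_m)^n$. For $P\in R_m$, we write $dP$ for the differential on this variety and $d_iP$ for its component along the $i$th factor $\cG_m$. The vector $(\delta_1P,\dots,\delta_nP)$ is called the \emph{gradient} of $P$.

\begin{theorem}
\label{curve}
Let $W$ be a connected Riemann surface and $(x_1,\dots,x_n)\colon W\to\DD^n$ a proper holomorphic map with unrelated coordinates. Assume that each $dx_j/dx_i$ is a quotient of elements of $R$ restricted to $W$. Let $P_\nu\in R_m$ and $a_\nu\in R$ be finitely many functions such that, on $W$,
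\begin{equation}
\label{contact}
P_\nu=0\quad\text{for all $\nu$}\qquad\text{and}\qquad\sum_\nu a_\nu\delta_iP_\nu=0\quad\text{for all $i$}.
\end{equation}
Then $\sum_\nu a_\nu d_iP_\nu$ vanishes on $W$ for at least one $i$.
\end{theorem}

We postpone its proof to the next two sections.

\begin{lemma}
\label{manifold}
Let $\fp$ be a prime ideal of $R^K$ whose gradients have rank $h$ modulo $\fp$. Let $\alpha$ be a common zero of $\fp$ at which $P_1,\dots,P_h\in\fp$ have independent gradients. Then $\fp$ vanishes on the germ at $\alpha$ of the manifold $Z=\{P_1=\dots=P_h=0\}$.
\end{lemma}

\begin{proof}
Cramer's rule gives $n-h$ vector fields in $\sum_iR^K\delta_i$ that annihilate $P_1,\dots,P_h$ and are independent at $\alpha$. By the definition of $h$, they map $\fp$ into itself. So all derivatives along $Z$ of any element of $\fp$ vanish at $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{general}}]
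Suppose that \eqref{AS} fails for some nonconstant $x_1,\dots,x_n$, which we may assume to have no zeros. Let $\fp\subset R$ be their ideal of relations, $L$ the fraction field of $R/\fp$, and $h$ as in Lemma~\ref{manifold}. Applying that lemma at a generic point, we replace the $x_i$ by the coordinates on $Z$. This leaves $\fp$ unchanged and makes the rank $n-h$, which is at least the original rank.

The failure of \eqref{AS} now says that $\fp\cap R_m$ has height greater than $h$ for large $m$. This height is the dimension of the $L$-span of $d(\fp\cap R_m)$. So the failure is equivalent to the existence of a nonzero form
$$
\omega=\sum_\nu a_\nu\,dP_\nu\in L\otimes\Omega_{R_m/\CC},\qquad P_\nu\in\fp\cap R_m,\quad a_\nu\in R,
$$
that satisfies \eqref{contact} on $Z$.

We first show that the $x_i$ cannot be unrelated. Take an unrelated counterexample with $n$ least. Suppose that, say, $\sum a_\nu d_nP_\nu=0$ on $Z$. By \eqref{contact}, $\omega$ then has no component in $dz_n$ either, so it involves only the first $n-1$ arguments. Its image in $\Omega_{L/\CC}$ is zero, and $L\otimes\Omega_{L'/\CC}\to\Omega_{L/\CC}$ is injective for every intermediate field $L'$. Hence $\omega$ is a combination of differentials of relations among the first $n-1$ arguments, and we obtain a smaller counterexample. Thus none of the forms $\sum a_\nu d_iP_\nu$ vanishes identically on $Z$.

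Cut $Z$ by a generic affine subspace of dimension $h+1$ through a generic point. On the resulting smooth curve, these forms are still nonzero, the $x_i$ are nonconstant, and so are those ratios $\log|x_j|/\log|x_i|$ that were nonconstant on $Z$. The curve is defined by $n-1$ elements of $R$ with independent gradients. After multiplication by monomials, these are holomorphic on $\DD^n$. Let $W$ be the normalisation of the irreducible component of their zero set in $\DD^n$ that contains the curve. By Cramer's rule, $W$ satisfies the hypotheses of Theorem~\ref{curve}, and we have a contradiction.

It remains to reduce the exceptions to a countable set. By a \emph{configuration} we mean a point $\alpha$ together with functions $E_1,\dots,E_n\in R_m$ vanishing at $\alpha$, such that:
\begin{enumerate}
\item[(i)] $E_1,\dots,E_{n-1}$ have independent gradients at $\alpha$, and define a germ of a curve on which no $dz_i$ vanishes;
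\item[(ii)] $E_n$ vanishes on this curve;
\item[(iii)] $dE_1,\dots,dE_n$ are independent at $\alpha$.
\end{enumerate}
For any counterexample to \eqref{AS}, the slicing above attaches a configuration to every generic point of $Z$. Indeed, $\omega$ is nonzero and annihilates the $\delta_i$, so one of the $P_\nu$ can serve as $E_n$. Conversely, by (iii) the curve of a configuration violates \eqref{AS}, so its coordinates are not unrelated.

For fixed $n$ and $m$ and bounded degrees, the configurations form a complex analytic set. In all there are countably many irreducible components; let $\mathcal C$ be one of them. Let $\mathcal C_{ij}\subseteq\mathcal C$ be the closed subset where $\log|z_j|/\log|z_i|$ is constant along the curve. Consider a point of $\mathcal C$ that lies in none of the nowhere dense $\mathcal C_{ij}$. It lies in some $\mathcal C_{ij}$ with nonempty interior, and with a constant that is rational or Liouville at this point.

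The slope $\lambda=d\log z_j/d\log z_i$ of the curve at $\alpha$ is holomorphic on $\mathcal C$, and on $\mathcal C_{ij}$ it equals the real number $\log|\alpha_j|/\log|\alpha_i|$. So $\lambda$ is constant. Then $\alpha_j/\alpha_i^\lambda$ has modulus $1$ on an open set, so $\alpha_j=c\alpha_i^\lambda$ throughout $\mathcal C$, for a constant $c$ with $|c|=1$. Let $\cX$ be the set of these pairs $(c,\lambda)$. For any counterexample, every generic point of $Z$ satisfies one of the resulting countably many relations. By Baire's theorem, one of them holds identically on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{funcs}}]
Let $G(z):=(1+z)F(z^2)-z^2F(z^8)$, the companion of $F$ in \cite{DS}. Equation \eqref{Fdef} gives
$$
F(z)=G(z^2)+zF(z^4)\qquad\text{and}\qquad G(z)=zF(z^2)+G(z^4).
$$
With $z=u^6$, put
$$
Y(u):=\begin{pmatrix}u^{-1}G(z)&uF(z)\\u^5F(z^2)&uG(z^2)\end{pmatrix}
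\qquad\text{and}\qquad
\mathsf B(z):=\begin{pmatrix}z+z^2&1\\z^2&1\end{pmatrix}.
$$
Then $Y(u)=u^{-3}\mathsf B(z)Y(u^4)$. As $\det\mathsf B=z$, the series $\det Y$ is invariant under $u\mapsto u^4$, so it equals its constant term $1$. It follows that the entries of $Y$ generate the same field over $\CC(u)$ as $F(z)$, $F(z^2)$, and $F(z^4)$. It therefore suffices to verify (A) and (B) with $\cG=SL_2(\CC)$, and to apply Theorem~\ref{general} to local sixth roots of the $x_i$.

Equation \eqref{Fdef} has the solutions $F(z)$ and $z^{-1/3}G(z)$. Its difference Galois group over $\bigcup_j\CC(z^{1/j})$ lies in $SL_2(\CC)$ and has dimension $3$ by \cite{BV}, so it is $SL_2(\CC)$. We use the following theorem from \cite[Introduction]{DHR}: if the Galois group of a homogeneous Mahler equation of order $r$ contains $SL_r(\CC)$, and the ratio of its extreme coefficients is a monomial, then its parametrised Galois group contains $SL_r$ of a differential closure of $\CC$. For \eqref{Fdef}, the parametrised group thus has differential dimension at least $3$. By \cite[Proposition~6.26]{HS}, a fundamental system of solutions then has differential transcendence degree at least $3$. This is (A).

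For (B), take $q=4^5$, so that $A(u)$ is a power of $u$ times $\mathsf B(z)\mathsf B(z^4)\cdots\mathsf B(z^{256})$. This product has degree less than $q$ in $z$. It has at most $3^5$ nonzero coefficients, each a product of five coefficients of $\mathsf B$. These are matrices of zeros and ones with at most one $1$ in each row, so the square of their Hilbert--Schmidt norm is at most $2$. Moreover $|A^{-1}|=|A|$, and $w\mapsto w^6$ is two-to-one on the $q$th roots of a point. By Parseval's identity, the sum in (B) is at most $2q\cdot2\cdot3^5=972q<q^2$.
\end{proof}

The passage to numbers follows an idea used by Kirby \cite{Ki} for the exponential function.

\begin{proof}[Proof of Theorem~\textup{\ref{numbers}}]
Keep $Y$ as in the last proof and let $K=\mathbb Q(\ii)$. For each $r$, consider the common zeros of $r$ elements of $R^K$ in $r$ variables at which the gradients are independent. There are countably many. Let $\mathcal E$ consist of $0$ and the sixth powers of their coordinates.

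Choose $\beta_i$ with $\beta_i^6=\alpha_i$, and apply Lemma~\ref{manifold} to the ideal of $\beta=(\beta_1,\dots,\beta_n)$ in $R^K$. No coordinate is constant on $Z$: otherwise, giving values in $K$ to $n-h$ local coordinates on $Z$ would show that some $\alpha_i$ lies in $\mathcal E$. So Theorem~\ref{funcs} applies to the functions $z_i^6$ on $Z$. Every relation over $\mathbb Q$ that holds at $\beta$ holds on $Z$, and the result follows.
\end{proof}

\section{Brownian motion and a valued field}
\label{s4}

Assume that the conclusion of Theorem~\ref{curve} is false. In this section, we choose a random point of $W$ close to the boundary of the polydisc.

Let $K_0\subset\CC$ be a countable field over which $\cG$, the $P_\nu$, the $a_\nu$, and the expressions for the $dx_j/dx_i$ are defined. From now on, $L$ is the countable field of meromorphic functions on $W$ generated by $R^{K_0}$. Enlarging $K_0$, we may assume that $K_0=L\cap\CC$. By the functional equation and Cauchy's estimates, each element of $L$ is a quotient of elements that are holomorphic on $W$ and $O(\max_i(1-|x_i|)^{-C})$ for some $C$.

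Put $y_i:=-\log|x_i|$. Fix $w_0\in W$ that is not a zero or pole of any element of $L^\times$, and a nonprincipal ultrafilter $\mathcal U$ on the positive integers. For large $k$, run Brownian motion $B$ on $W$ from $w_0$ until the time $T$ at which $\min_iy_i=e^{-k}$. This time is finite, because the map to $\DD^n$ is proper. After renumbering, for $\mathcal U$-almost all $k$ we have $y_1(B_T)=e^{-k}$ with probability at least $1/n$. The derivation $\partial:=x_1\,d/dx_1$ preserves $L$.

By conformal invariance, we can parametrise time so that
\begin{equation}
\label{sde}
d\log x_1(B_v)=y_1(B_v)\,db_v,
\end{equation}
where $\Re b$ and $\Im b$ are independent standard Brownian motions. Logarithms are continued along the path, and we prolong $b$ and the solution of \eqref{sde} beyond $T$. Then $y_1(B_v)=y_1(w_0)\exp(-\Re b_v-v/2)$. It follows that $T>k$ with probability at least $1/n-o(1)$, and all statements below refer to this event. Choose $u\in[k/2,k]$ uniformly and independently of $B$, and put
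$$
w:=B_u\qquad\text{and}\qquad w^\eps:=B_{u-\eps k}\quad(0\le\eps\le1/2).
$$
We write $O_P(c_k)$ for a random quantity whose ratio to $c_k$ is bounded in probability.

\begin{lemma}
\label{martingale}
For $f\in L^\times$ we have, uniformly in $\eps$,
$$
\log|f(w^\eps)|=O_P(k)\qquad\text{and}\qquad(y_1\partial f/f)(w^\eps)=O_P(\sqrt k),
$$
and the oscillation of $\log|f(B_v)|$ on $u-\eps k\le v\le u$ is $O_P(\sqrt\eps\,k)$. Moreover, $y_j$ and $y_1\partial x_j/(y_jx_j)$ are $O_P(1)$ at $w$.
\end{lemma}

\begin{proof}
We may assume that $f$ is holomorphic, with the growth described above. Up to time $T$, the process $\log|f(B_v)|$ is a continuous local martingale bounded above by $Ck$. So it reaches $-C'k$ with probability $O(1/C')$. Stopped there, it is a bounded martingale, and its quadratic variation $\int|y_1\partial f/f|^2\,dv$ has expectation $O(k^2)$. Averaging over $u$ shows that the integrand at $w^\eps$ has expectation $O(k)$, and that the quadratic variation on $[u-\eps k,u]$ has expectation $O(\eps k^2)$. Doob's inequality then bounds the oscillation.

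The process $y_j(B_v)$ is a positive local martingale, so it is $O_P(1)$. Its logarithm is a Brownian motion with drift $-1/2$, run at speed $|y_1\partial x_j/(y_jx_j)|^2$, and stays above $-k$. Hence the integral of the speed over $[0,T]$ is $O_P(k)$, and we average over $u$ again.
\end{proof}

Let $k_i\ge0$ be the largest integer with $q^{k_i}y_i(w)\le1$, or $0$ if there is none. Put $Q_i:=q^{k_i}\le e^k$, and write
$$
\log x_i(w)=(\tau_i+2\pi\ii n_i)/Q_i,\qquad n_i\in\mathbb Z,\quad|\Im\tau_i|\le\pi,\qquad\zeta_i:=e^{2\pi\ii n_i/Q_i}.
$$
Then $\Re\tau_i<-1/q$ and $\tau_i=O_P(1)$. Also $Q_1\ge e^{k/5}$ outside an event of probability $o(1)$.

\begin{lemma}
\label{spread}
The variable $\Im\log x_1(w)$ is $O_P(1)$, and its limit law has no atoms. Fix $\eps>0$. After discarding an event of probability $o(1)$, the following hold.
\begin{enumerate}
\item[(a)] $\PP(k_1=j,\ \zeta_1=\zeta)\le kq^{-j}$ for all $j$ and $\zeta$.
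\item[(b)] Given $u$, $\Re b$, and $w^\eps$, each value of $\zeta_1$ has probability at most $e^{-\eps k/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The data $u$ and $\Re b$ determine $Q_1$. Given these data, $\Im\log x_1(w)$ is Gaussian with variance $\int_0^uy_1^2\,dv$, by \eqref{sde}. This variance and its inverse are $O_P(1)$. A value of $\zeta_1$ corresponds to an arc of length $2\pi/Q_1$, so the first assertions and (a) follow. Given also the path up to time $u-\eps k$, the variance is $\int_{u-\eps k}^uy_1^2\,dv\ge Q_1^{-2}\exp(\eps k-O_P(\sqrt k))$. Since also $Q_1\ge\exp(k/4-O_P(\sqrt k))$, we obtain (b).
\end{proof}

For a complex sequence $a=(a_k)$, put $\|a\|:=\lim_{\mathcal U}|a_k|^{1/k}$, and let
$$
\KK:=\{a:\|a\|<\infty\}/\{a:\|a\|=0\}.
$$
This is an algebraically closed, spherically complete nonarchimedean field; see \cite{Lu}. Its absolute value is trivial on $\CC$. For a matrix or a power series over $\KK$, the symbol $\|\cdot\|$ denotes the supremum over the coefficients.

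We now take one sample for each $k$, and equip the ultraproduct of the sample spaces with its Loeb measure \cite{Lo}. From now on, `almost surely' refers to this countably additive measure, on the event $T>k$, which has measure at least $1/n$. A quantity that is $O_P(c_k)$ is almost surely $O(c_k)$ along $\mathcal U$. Thus $Q_i$, $\zeta_i$, $\tau_i$, and $f(w^\eps)$ define elements of $\KK$, and Lemma~\ref{martingale} gives, almost surely,
\begin{equation}
\label{embed}
0<\|f(w)\|<\infty\qquad\text{and}\qquad\|Q_1^{-1}\partial f(w)\|\le\|f(w)\|\qquad\text{for all $f\in L^\times$}.
\end{equation}
We shall use only countably many almost sure properties, and we fix a sample that has them all.

\begin{lemma}
\label{propagate}
Let $\Psi_1,\dots,\Psi_N\in L$ be linearly independent over $K_0$, and let $\mathbf W$ be the matrix $(y_1^a\partial^a\Psi_j)$, where $0\le a<N$ and $1\le j\le N$. Almost surely there is a rational $\eps>0$ with $\|(\mathbf W(w)\mathbf W(w^\eps)^{-1})^{\pm1}\|\le2$.
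\end{lemma}

\begin{proof}
We use the classical factorisation of a differential operator. Define row vectors by $p_0:=(\Psi_1,\dots,\Psi_N)/\rho_0$ and $p_a:=\partial p_{a-1}/\rho_a$, where $\rho_a\in L^\times$ is chosen to make the $(a+1)$th entry equal to $1$. The earlier entries vanish, so $\partial p_{N-1}=0$. Let $\mathbf P$ be the matrix with rows $p_a$. Then $\mathbf W=\mathbf N\mathbf R\mathbf P$, where $\mathbf R=\operatorname{diag}(y_1^a\rho_0\cdots\rho_a)$ and $\mathbf N$ is lower unitriangular, with entries polynomial in the $y_1^j\partial^j\rho_a/\rho_a$. By Lemma~\ref{martingale}, $\|\mathbf N^{\pm1}\|\le1$ at $w$ and at $w^\eps$.

Put $\mathbf I_v:=\mathbf R(w^\eps)\mathbf P(B_v)\mathbf P(w^\eps)^{-1}\mathbf R(w^\eps)^{-1}$ for $v\ge u-\eps k$. By \eqref{sde}, we have $d\mathbf I_v=\mathbf E_v\mathbf I_v\,db_v$, where the only nonzero entries of $\mathbf E_v$ are the ratios $(y_1\rho_a)(B_v)/(y_1\rho_a)(w^\eps)$, just above the diagonal. Write $\ell:=\sqrt\eps\,k+\sqrt k$. By Lemma~\ref{martingale}, these ratios have modulus $\exp O_P(\ell)$ throughout $[u-\eps k,u]$, as do the diagonal entries of $\mathbf R(w)\mathbf R(w^\eps)^{-1}$. If we stop when a ratio reaches modulus $e^{C\ell}$, then It\^o's isometry, applied row by row, bounds the entries of the unitriangular matrix $\mathbf I_u$ by $(\sqrt{2k}\,e^{C\ell})^N$ in $L^2$. Hence
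$$
\mathbf W(w)\mathbf W(w^\eps)^{-1}=\mathbf N(w)\,\mathbf R(w)\mathbf R(w^\eps)^{-1}\,\mathbf I_u\,\mathbf N(w^\eps)^{-1}
$$
and its inverse are bounded by $\exp O_P(\ell)$, uniformly in $\eps$. So the probability that the required inequality fails tends to $0$ with $\eps$.
\end{proof}

A derivation $\cD$ with values in $\KK$ is \emph{bounded} if $\|\cD a\|\le C\|a\|$ for all $a$, and \emph{contracting} if we can take $C=1$. The following fact belongs to the theory in \cite{Te}; we include a proof.

\begin{lemma}
\label{extend}
A contracting derivation of a subfield $K\subseteq\KK$ extends to a contracting derivation of $\KK$. If it vanishes on $K$, and $a$ is at distance $\delta>0$ from the algebraic closure of $K$, then $\cD a$ may be any element of absolute value at most $\delta$.
\end{lemma}

\begin{proof}
We can extend to the closure of $K$ by continuity. A finite extension of a complete field of residue characteristic zero is tame. It is therefore a tower of unramified extensions and totally ramified radical extensions, each with an orthogonal basis $1,a,\dots,a^{e-1}$. Differentiating the minimal equation of $a$ gives $\|\cD a\|\le\|a\|$ in both cases, so the extension of $\cD$ is contracting.

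If $K$ is algebraically closed and $a\notin K$, then the closed balls with centre $\cD c$ and radius $\|a-c\|$, for $c\in K$, meet pairwise. By spherical completeness they have a common point, and we may take any such point as $\cD a$. Factoring polynomials into linear factors shows that the extension to $K(a)$ is contracting. Zorn's lemma completes the proof of both assertions.
\end{proof}

\section{Derivations and linear algebra}
\label{s5}

In this section, we complete the proof of Theorem~\ref{curve}. We first expand everything at $w$. For $P\in R^{K_0}$, let $\langle P\rangle\in\KK[[\sigma_1,\dots,\sigma_n]]$ be the Taylor series of $P$ at the arguments $z_i=x_i(w)e^{\sigma_i/Q_i}$. Put $X_i:=\langle z_i\rangle$, $Y_i:=\langle Y(z_i)\rangle$, and $\partial_i:=\partial/\partial\sigma_i$. Let $\cO$ be the ring of series $\sum c_\alpha\sigma^\alpha$ with $\|c_\alpha\|=O(r^{|\alpha|})$ for some $r<1$.

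On $W$ we use the local coordinate $t=\sigma_1$. Let $\cB\subset\KK[[t]]$ be the ring of series with bounded coefficients, and $\cF$ its fraction field. By \eqref{embed}, Taylor expansion embeds $L$ in $\cB$. Let $\bar\sigma_i\in t\KK[[t]]$ be the expansion of $Q_i\log(x_i/x_i(w))$. Then $\bar\sigma_i'=Q_i\partial x_i/(Q_1x_i)\ne0$, and $\|\bar\sigma_i\|\le1$ by Lemma~\ref{martingale} and \eqref{embed}. We write $\ol\Phi$ for $\Phi(\bar\sigma_1,\dots,\bar\sigma_n)$.

A bounded derivation $\cD$ of $\KK$ acts on power series coefficientwise; call this action $\cD_0$. We extend $\cD$ to series as $\cD_0-\sum_i(\cD\tau_i)\partial_i$, so that it annihilates every $\tau_i+\sigma_i$, and likewise to $\KK[[t]]$. This extension respects commutators, commutes with the $\partial_i$, and preserves $\cO$ and $\cB$. The chain rule reads
\begin{equation}
\label{chain}
\cD\ol\Phi=\ol{\cD\Phi}+\sum_i\xi_i(\cD)\,\ol{\partial_i\Phi},\qquad\text{where}\quad\xi_i(\cD):=\cD(\tau_i+\bar\sigma_i).
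\end{equation}
Note that $\xi_1(\cD)=0$.

Call the index $i$ \emph{deep} if $\|Q_i\|>1$; in particular, $1$ is deep. Let $\fD$ be the set of bounded derivations that vanish on $K_0(Q_1,\dots,Q_n)$ and for which each of the $\fg$-valued series
$$
H_i(\cD):=(\cD Y_i)Y_i^{-1}
$$
has entries in $\cO$, and is zero unless $i$ is deep. This series involves only $\sigma_i$. The identity
\begin{equation}
\label{MC}
\cD'H_i(\cD)-H_i([\cD',\cD])=[H_i(\cD'),H_i(\cD)]+\cD H_i(\cD')
\end{equation}
shows that $\fD$ is closed under commutators. For $\cD\in\fD$ we have $\cD X_i=\beta_iX_i$ with $\beta_i\in\KK$. If $i$ is deep, then $\beta_i=\cD\zeta_i/\zeta_i$, because the series for $e^{\tau_i/Q_i}$ converges in $\KK$.

The functional equation shows that membership of $\fD$ follows from fixing rather little information. Let $\eta>0$ be rational and $l:=\lfloor\eta k\rfloor$. Let $\tau_i^*$ be a nearest point to $\tau_i$ in $q^{-l}\mathbb Z[\ii]$. Given integers $l_i$ with $\min(l,k_i)\le l_i\le k_i$, put $\zeta_i^*:=\zeta_i^{q^{k_i-l_i}}$.

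\begin{lemma}
\label{base}
There are countably many elements of $\KK$, each given by a fixed function of the data $(k_i,l_i,\zeta_i^*,\tau_i^*)_{i\le n}$, such that a bounded derivation that annihilates them lies in $\fD$ and satisfies
$$
H_i(\cD)=(\cD V_i)V_i^{-1},\qquad\text{where}\quad V_i:=A_{k_i-l_i}(X_i).
$$
Moreover, $\|V_i^{\pm1}\|\le C_0$, where $C_0$ depends only on $A$ and $q$.
\end{lemma}

\begin{proof}
Let $E_i(\sigma):=Y\bigl(\zeta_i^*\exp((\tau_i^*+\sigma)/q^{l_i})\bigr)$. This function is holomorphic and at most $e^{O(k)}$ for $|\sigma|\le1/(2q)$, so its Taylor coefficients are bounded in $\KK$. We take these coefficients, together with $K_0$, the $Q_i$, the $q^{l_i}$, and the $\tau_i^*$. The functional equation gives $Y_i=V_i\,E_i(\tau_i+\sigma_i-\tau_i^*)$. Since $\|\tau_i-\tau_i^*\|<1$, the last factor can be computed in $\KK$ from the Taylor series of $E_i$. By continuity, $\cD$ annihilates it.

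If $k_i\le l$, as happens when $i$ is not deep, then $V_i$ is the identity. Otherwise, for $|\sigma_i|\le q^l$ the arguments of all factors of $V_i$ lie in a fixed annulus, so $|V_i^{\pm1}|\le C_0^k$ there. By Cauchy's estimates, the coefficient of $\sigma_i^a$ has absolute value at most $C_0q^{-\eta a}$ in $\KK$.
\end{proof}

We call the data of Lemma~\ref{base} for $l_i=\min(l,k_i)$ the \emph{colour} of the sample. Outside an event of probability $o(1)$, we have $|\tau_i|\le k$ for all $i$, and the colour belongs to a fixed list of at most $q^{4nl}$ values. The next two propositions supply the derivations that we need.

\begin{proposition}
\label{many}
For each $M$ there is a $\KK$-space $\mathcal N$ of $\fg$-valued series, of dimension at most $g+1$, with the following property. For every $\fg$-valued polynomial $h(\sigma_1)$ over $\KK$ with $\|h\|\le1/(2C_0^2)$, there is a contracting $\cD\in\fD$ with $H_1(\cD)\in h+\mathcal N$ modulo $\sigma_1^M$.
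\end{proposition}

\begin{proof}
Let $c=c(M)$ be as in Proposition~\ref{frostman}, let $\eta$ be small, and discard the exceptional events above. For $j\ge l$, a \emph{cylinder of level $j$} is an event that prescribes the colour, with $k_1\ge j$, and the value of $\zeta_1^{q^{k_1-j}}$. By Lemma~\ref{spread}(a), its probability is at most $kq^{-j}$.

For each $k$ we divide the sample space into \emph{cells}. While the part not yet used has probability greater than $1/k$, choose a cylinder that maximises $q^je^{-cj}$ times the probability of its unused part, and make that part a cell. Looking at level $l$, we see that the maximum is at least $q^{-4nl}e^{-cl}/k$. It is also at most $ke^{-cj}$. So every cell has level $j\le C_1l$, with $C_1$ independent of $\eta$. We take $\eta$ so small that $q^{Mj}\le2^k$ and $k_1-j\to\infty$. By maximality, conditionally on a cell, the backward orbit
$$
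z_s:=\zeta_1^{q^{k_1-j-s}},\qquad0\le s\le k_1-j,
$$
has a fixed initial point and satisfies \eqref{entropy}.

Apply Lemma~\ref{base} with $l_1=j$ and $l_i=\min(l,k_i)$ for $i\ne1$. The resulting elements depend only on the cell; let $K$ be the field they generate. In the notation of Section~\ref{s2},
\begin{equation}
\label{VGamma}
V_1^{-1}V_1'=q^{-j}\,\Gamma_{k_1-j}\bigl((\tau_1+\sigma_1)/q^j\bigr).
\end{equation}
Let $\gamma\in J$ be the jet of $\Gamma_{k_1-j}$ at $\tau_1/q^j$. By Lemma~\ref{converge} and \eqref{entropy}, $\gamma=O_P(1)$.

Let $P$ be a polynomial of bounded degree that depends only on $k$ and the cell, with $\mathrm H(P)=1$. We claim that $\lim_{\mathcal U}P(\gamma)\ne0$ almost surely. Otherwise there are $p>0$ and a sequence of cells, with $k\to\infty$, on which $P(\gamma)=o(1)$ with conditional probability at least $p$. Along a subsequence, the polynomials and the laws of the backward orbits converge, and the limit law satisfies \eqref{entropy}. Since $e^c\kappa<1$, the convergence in Lemma~\ref{converge} is uniform over all such laws. As $\tau_1/q^j\to0$, it follows that $\gamma$ converges in law to $\gamma_\infty$. This contradicts Proposition~\ref{frostman}.

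Apply the claim, after normalisation, to the countably many polynomials whose coefficients are polynomial expressions in the generators of $K$. We find that $\|P(\gamma)\|=\|P\|$ for every polynomial $P$ over $K$. So there is a contracting $K$-derivation of $K(\gamma)$ that takes any prescribed values of absolute value at most $1$ on the coordinates of $\gamma$. Lemma~\ref{extend} extends it to $\KK$, and the extension lies in $\fD$.

By \eqref{VGamma} and the bounds on $q^{Mj}$ and $h$, we can choose these values so that $\cD_0(V_1^{-1}V_1')\equiv V_1^{-1}h'V_1$ modulo $\sigma_1^M$. Then
$$
\bigl((\cD_0V_1)V_1^{-1}\bigr)'=V_1\,\cD_0(V_1^{-1}V_1')\,V_1^{-1}\equiv h'.
$$
Since $H_1(\cD)=(\cD_0V_1)V_1^{-1}-(\cD\tau_1)V_1'V_1^{-1}$, we may take for $\mathcal N$ the span of $\fg$ and $V_1'V_1^{-1}$.
\end{proof}

\begin{proposition}
\label{move}
Let $S$ be a set of deep indices containing $1$. Suppose that there are $|S|-1$ series $\Phi\in\cO$, in the variables $\sigma_i$ with $i\in S$, such that $\ol\Phi=0$ and the determinant $\Delta$ of the $\ol{\partial_i\Phi}$, for $i\in S\setminus\{1\}$, is nonzero. Then for each $j\in S\setminus\{1\}$ there is $\cD\in\fD$ with $\xi_j(\cD)\ne0$.
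\end{proposition}

\begin{proof}
Given a rational $\eps>0$, choose $\eta$ with $4n\eta\log q<\eps/3$. Let $K_\eps\subset\KK$ be generated by $y_1(w^\eps)$, the values $f(w^\eps)$ for $f\in L$, and the elements of Lemma~\ref{base} for the colour. Each of the countably many monic polynomials over $K_\eps$ is represented by a function of $w^\eps$ and the colour. Distinct $Q_1$th roots of unity are more than $2/Q_1$ apart. Summing the bound of Lemma~\ref{spread}(b) over the colours, we see that $\zeta_1$ lies within $1/Q_1$ of a root with probability $o(1)$. So, almost surely, $\zeta_1$ is at distance at least $\|Q_1^{-1}\|$ from the algebraic closure of $K_\eps$. By Lemmas~\ref{extend} and~\ref{base}, there is a contracting $\cD\in\fD$ that vanishes on $K_\eps$ and has $\beta_1Q_1=1$.

Assume first that $\bar\sigma_j''\ne0$. For deep $i$, the change of variable $\hat\sigma_i=Q_i(e^{\sigma_i/Q_i}-1)$ and its inverse preserve $\cO$, and $\hat\sigma_i$ is linear in $X_i$. Truncating in the $\hat\sigma_i$ at degree $D$, we can therefore write each $\Phi$ as $P(X)+O(r^D)$, where $P$ is a polynomial over $\KK$ of degree at most $D$. Here $r<1$ and all implied constants are independent of $D$.

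Choose a basis $\Psi_1,\dots,\Psi_N$ of the $K_0$-span of the monomials of degree at most $D$ in the $x_i$; note that $N>D$. Take $\eps$ from Lemma~\ref{propagate}, and $\cD$ as above. Write $\ol{P(X)}=\sum c_b\Psi_b$, where the vector $c$ is a $K_0$-linear function of the coefficients of $P$. As $\ol\Phi=0$, we have $\|\mathbf W(w)c\|=O(r^D)$. As $\cD$ annihilates $\mathbf W(w^\eps)$,
$$
\|\mathbf W(w)\cD c\|\le2\|\cD(\mathbf W(w^\eps)c)\|\le2\|\mathbf W(w^\eps)c\|\le4\|\mathbf W(w)c\|=O(r^D).
$$
Thus, if $P^{\cD}$ is obtained by applying $\cD$ to the coefficients of $P$, then $\ol{P^{\cD}(X)}$ is $O(r^D)$ modulo $t^D$. Now $\cD(P(X))=P^{\cD}(X)+\sum_i\beta_iQ_i\partial_i(P(X))$. Applying $\cD$ and $d/dt$ to $\ol\Phi=0$, and using \eqref{chain}, we obtain
$$
\sum_{i\in S}\bigl(\xi_i(\cD)+\beta_iQ_i-\bar\sigma_i'\bigr)\ol{\partial_i\Phi}=O(r^D)\pmod{t^D}.
$$
The term with $i=1$ is zero. If $\xi_j(\cD)=0$, then Cramer's rule gives $\Delta\cdot(\beta_jQ_j-\bar\sigma_j')=O(r^D)$ modulo $t^D$. Differentiating, we get $\Delta^2\bar\sigma_j''=O(r^D)$ modulo $t^{D-1}$. As $\Delta^2\bar\sigma_j''$ is a fixed nonzero series, this is false for large $D$.

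Assume next that $\bar\sigma_j''=0$, so that $\log x_j=\lambda\log x_1+c$ along the path, with $\lambda\in K_0$ and $c$ fixed. Both $y_1(w)$ and $y_j(w)$ tend to $0$, while the limit law of $\Im\log x_1(w)$ has no atoms. Taking real parts, we conclude that $\lambda$ is real and $\Re c=0$. Hence $|x_j|=|x_1|^\lambda$, and $\lambda$ is neither rational nor Liouville. The number $\lambda':=\lambda Q_j/Q_1$ takes finitely many values, and $\xi_j(\cD)=\cD a$, where
$$
a:=\tau_j-\lambda'\tau_1=Q_jc+2\pi\ii(\lambda'n_1-n_j).
$$
Here $Q_j$ and $\lambda'$ are determined by $u$ and $\Re b$, and $n_1=O_P(e^k)$. So different values of $n_1$ give values of $a$ that are at least $e^{-O(k)}$ apart. The argument of the first paragraph now shows that $a$ is at positive distance from the algebraic closure of $K_\eps$. Lemmas~\ref{extend} and~\ref{base} give $\cD\in\fD$ with $\cD a\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{curve}}]
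We consider tuples $\Lambda=(\Lambda_1,\dots,\Lambda_n)$ of differential operators of the form $\Lambda_i(H)=\sum_a\ell_{ia}(\ol{\partial_i^aH})$, where the $\ell_{ia}$ are linear forms on $\fg$ with coefficients in $\cF$. We call $\Lambda$ a \emph{weak relation} if there are finitely many $b_\mu\in\cF$ and $\Phi_\mu\in\cO$ with
\begin{equation}
\label{weak}
\sum_i\Lambda_i(H_i(\cD))=\sum_\mu b_\mu\ol{\cD\Phi_\mu}\qquad\text{for all $\cD\in\fD$},
\end{equation}
and a \emph{relation} if the right-hand side can be taken to be zero. Both kinds form vector spaces over $\cF$, stable under $d/dt$.

First we construct a relation with $\Lambda_1\ne0$. Apply \eqref{chain} to $\langle P_\nu\rangle$, multiply by $a_\nu$, and sum. By \eqref{contact}, this gives $\sum_\nu a_\nu\ol{\cD\langle P_\nu\rangle}=0$. Since $\cD X_i=\beta_iX_i$ and $\cD Y_i=H_i(\cD)Y_i$, it takes the form
$$
\sum_i\Lambda_i(H_i(\cD))+\sum_i\beta_if_i=0,
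$$
where $f_i\in\cF$ is independent of $\cD$, and $\Lambda_i(H)$ is the value of $\sum a_\nu d_iP_\nu$ on the jet of $HY_i$. Such jets fill the tangent space of $\cG_m$, so $\Lambda_1\ne0$ by our assumption. Applying a nonzero operator in $\cF[d/dt]$ that annihilates $f_1,\dots,f_n$ gives the required relation.

We now eliminate the other components, using the following observation twice. Suppose that an operation $\nabla$ acts on each component separately, raises the order of the first by exactly one, and does not raise the order of the $j$th. Then the $j$th components of $\Lambda,\nabla\Lambda,\nabla^2\Lambda,\dots$ are linearly dependent over $\cF$, while the first components are not. So some linear combination has its $j$th component zero and its first component nonzero.

Choose a relation with $\Lambda_1\ne0$ whose support $S$ is minimal. All indices in $S$ are deep. Let $\cO_S\subseteq\cO$ consist of the series in the variables indexed by $S$, and let $E\subseteq\cF$ be the fraction field of $\ol{\cO_S}$. The $\ol{\partial_i^aH_i(\cD)}$ have entries in $E$ for $i\in S$, so we may assume that $\Lambda$ has coefficients in $E$. Let $\Theta$ be the space of $v\in E^S$ such that $\sum v_i\ol{\partial_i\Phi}=0$ whenever $\Phi\in\cO_S$ and $\ol\Phi=0$. Each $v\in\Theta$ defines a derivation $\ol\Phi\mapsto\sum v_i\ol{\partial_i\Phi}$ of $E$. It takes relations over $E$ to relations over $E$, and it raises the order of a nonzero $i$th component precisely when $v_i\ne0$.

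The space $\Theta$ contains $(\bar\sigma_i')_{i\in S}$, whose entries are all nonzero. If $\dim\Theta\ge2$, then it also contains a vector with $v_1\ne0$ and $v_j=0$ for some $j$. By the observation, this contradicts the minimality of $S$. So $\dim\Theta=1$, which is the hypothesis of Proposition~\ref{move}.

Let $j\in S\setminus\{1\}$, and take $\cD'\in\fD$ with $\xi_j:=\xi_j(\cD')\ne0$. For a function $\varphi$ of $\cD$, put $(\mathcal L\varphi)(\cD):=\cD'(\varphi(\cD))-\varphi([\cD',\cD])$. By \eqref{chain} and \eqref{MC},
\begin{align*}
\mathcal L\,\ol{\cD\Phi}&=\ol{\cD(\cD'\Phi)}+\sum_i\xi_i(\cD')\,\ol{\cD(\partial_i\Phi)},\\
\mathcal L\,\ol{\partial_i^aH_i(\cD)}&=\xi_i(\cD')\,\ol{\partial_i^{a+1}H_i(\cD)}+\ol{\partial_i^a[H_i(\cD'),H_i(\cD)]}+\ol{\cD(\partial_i^aH_i(\cD'))}.
\end{align*}
Hence $\mathcal L$ takes weak relations to weak relations. As $\xi_1(\cD')=0$, the observation applies to $\nabla:=\xi_j\,d/dt-\bar\sigma_j'\mathcal L$. Eliminating each $j$ in turn, we reach a weak relation \eqref{weak} in which $\Lambda_1$ is the only nonzero component. After clearing denominators, all its coefficients lie in $\cB$.

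It remains to see that this is impossible. For contracting $\cD$, the coefficient of $\sigma^\alpha$ in $\cD\Phi_\mu$ is $O(r^{|\alpha|})$, uniformly in $\cD$, for some $r<1$. Since $\|\bar\sigma_i\|\le1$, the right-hand side of \eqref{weak} lies within $Cr^D$ of the finite-dimensional $\KK$-space $\mathcal V_D$ spanned by the $b_\mu\bar\sigma^\alpha$ with $|\alpha|<D$.

Choose a constant element $h_0$ of $\fg$ over $\KK$, with $\|h_0\|\le1/(2C_0^2)$, such that the scalar operator $f\mapsto\Lambda_1(fh_0)$ is nonzero. There are an integer $p$ and a nonzero polynomial $\chi$ over $\KK$ with
$$
\Lambda_1(\sigma_1^ah_0)\equiv\chi(a)t^{a+p}\pmod{t^{a+p+1}}.
$$
The residue characteristic is zero, so $\|\chi(a)\|=\|\chi\|$ for all large integers $a$. Take $N$ such integers $a_1<\dots<a_N$, and let $\mathbf T$ be the matrix of the coefficients of $t^{a_j+p}$ in $\Lambda_1(\sigma_1^{a_i}h_0)$. It is triangular, with $\|\det\mathbf T\|=\|\chi\|^N$. Enlarging $C$, independently of $N$ and $D$, we also have $\|\mathbf T\|\le C$.

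Apply Proposition~\ref{many} to each $\sigma_1^{a_i}h_0$, with $M$ larger than $a_N+p$ plus the order of $\Lambda_1$. By \eqref{weak}, the matrix $\mathbf T$ is within $Cr^D$ of a matrix of rank at most $\rho:=\dim\mathcal V_D+g+1$. Expanding the determinant gives, for $N\ge\rho$,
$$
\|\chi\|^N\le C^\rho(Cr^D)^{N-\rho}.
$$
Choose $D$ with $Cr^D<\|\chi\|$, and let $N\to\infty$. This contradiction proves Theorem~\ref{curve}.
\end{proof}

\section{Other Mahler functions and the exceptional set}
\label{s6}

Theorem~\ref{general} also applies to Mahler's series $f(z)=\sum_{s\ge0}z^{p^s}$, for any integer $p\ge2$. Take $Y=\bigl(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\bigr)$ and $q=p^6$. Condition (A) is the hypertranscendence of $f$, which is classical and is a special case of \cite{ADH}. Condition (B) holds because $|A^{\pm1}|\le7$ on the unit circle and $49<q$. Hence
$$
\trdeg_\CC\CC\bigl(x_i,f^{(a)}(x_i):i\le n,\ a\le m\bigr)\ge n(m+1)+\rank(x_1,\dots,x_n),
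$$
again with only countably many exceptional relations $x_j=cx_i^\lambda$. We have not proved such an inequality for all Mahler functions. Section~\ref{s2} uses both condition (B) and the absence of singularities of $A^{\pm1}$ in $\CC^\times$.

For $F(z)$, the set $\cX$ must account for every pair $(c,2^a)$ in which $a\in\mathbb Z$ and $c$ is a root of unity whose order is a power of $2$. Indeed, $F(z^8)$ lies in $\CC(z,F(z),F(z^2),F(z^4))$, so the inequality of Theorem~\ref{funcs} fails whenever $x_1^{2^a}=x_2^{2^b}$. We expect that every exceptional pair has $c$ a root of unity and $\lambda$ rational, so that pairwise multiplicative independence of the arguments would suffice. This remains open. The obstruction lies in Proposition~\ref{move}: when $\lambda$ is rational, or too well approximated by rationals, the colour can determine the number $\tau_j-\lambda'\tau_1$, and our derivations then fail to separate the two arguments.

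\begin{thebibliography}{99}

\bibitem{ADH}
B.~Adamczewski, T.~Dreyfus, and C.~Hardouin, \emph{Hypertranscendence and linear difference equations}, J. Amer. Math. Soc. \textbf{34} (2021), 475--503.

\bibitem{AF1}
B.~Adamczewski and C.~Faverjon, \emph{Mahler's method in several variables and finite automata}, arXiv:2012.08283.

\bibitem{AF2}
B.~Adamczewski and C.~Faverjon, \emph{Linear disjointness and values of Mahler $M$-functions}, arXiv:2611.12396.

\bibitem{Ax}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BCZ}
R.\,P.~Brent, M.~Coons, and W.~Zudilin, \emph{Algebraic independence of Mahler functions via radial asymptotics}, Int. Math. Res. Not. (2016), no.~2, 571--603; arXiv:1412.7906.

\bibitem{BV}
P.~Bundschuh and K.~V\"a\"an\"anen, \emph{Transcendence results on the generating functions of the characteristic functions of certain self-generating sets, II}, Acta Arith. \textbf{167} (2015), 239--249.

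\bibitem{Ca}
T.\,K.~Carne, \emph{Brownian motion and Nevanlinna theory}, Proc. London Math. Soc. (3) \textbf{52} (1986), 349--368.

\bibitem{DS}
K.~Dilcher and K.\,B.~Stolarsky, \emph{Stern polynomials and double-limit continued fractions}, Acta Arith. \textbf{140} (2009), 119--134.

\bibitem{DHR}
T.~Dreyfus, C.~Hardouin, and J.~Roques, \emph{Hypertranscendence of solutions of Mahler equations}, J. Eur. Math. Soc. \textbf{20} (2018), 2209--2238.

\bibitem{DuS}
D.~Duverney and I.~Shiokawa, \emph{Stern polynomials and algebraic independence}, arXiv:2603.25174.

\bibitem{HS}
C.~Hardouin and M.\,F.~Singer, \emph{Differential Galois theory of linear difference equations}, Math. Ann. \textbf{342} (2008), 333--377.

\bibitem{Ki}
J.~Kirby, \emph{Exponential algebraicity in exponential fields}, Bull. London Math. Soc. \textbf{42} (2010), 879--890.

\bibitem{KLW}
D.~Kleinbock, E.~Lindenstrauss, and B.~Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. (N.S.) \textbf{10} (2004), 479--523.

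\bibitem{Lo}
P.\,A.~Loeb, \emph{Conversion from nonstandard to standard measure spaces and applications in probability theory}, Trans. Amer. Math. Soc. \textbf{211} (1975), 113--122.

\bibitem{Lu}
W.\,A.\,J.~Luxemburg, \emph{On a class of valuation fields introduced by A.~Robinson}, Israel J. Math. \textbf{25} (1976), 189--201.

\bibitem{PT}
J.~Pila and J.~Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J. \textbf{165} (2016), 2587--2605.

\bibitem{Sa}
S.~Saleh, \emph{Bialgebraic geometry of B\"ottcher coordinates}, arXiv:2606.24553.

\bibitem{Te}
M.~Temkin, \emph{Topological transcendence degree}, J. Algebra \textbf{568} (2021), 35--60.

\end{thebibliography}

\end{document}
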